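# Twisted Mirković–Vilonen cycles give the ordinary Mirković–Vilonen basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Shen and Weng proved that Mirković–Vilonen (MV) cycles in a tamely ramified twisted affine Grassmannian have the same Lusztig data and polytopes as ordinary MV cycles. We prove that, after an explicit normalization, they also have the same intersection multiplicities, and so define the same basis. We allow wild ramification, where the statement about polytopes is also new. For split groups, we obtain that the MV basis does not depend on the characteristic of the ground field.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic, and let $F=k((z))$. Let $\mathbf G$ be a simply connected, absolutely almost simple $F$-group. (The study of MV cycles for reductive groups reduces to this case in the usual way.) Let $P$ be a special parahoric subgroup, $\mathcal Gr$ its affine Grassmannian, and $\Gamma$ the Galois group of the splitting field.

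The ramified Satake equivalence [Zh, Ri, ALRR] attaches to $\mathcal Gr$ the reductive group $\check G^\Gamma$. We use the following notation for it:

- $\gamma_i$ $(i\in I)$ are the simple roots and $Q$ is the root lattice;
- $W$ is the Weyl group, with longest element $w_\circ$;
- $N$ is the maximal unipotent subgroup, with Chevalley generators $e_i$;
- $H$ is the simply connected Chevalley group with simple coroots $\gamma_i$.

For $\mu\in Q$, let $L_\mu\in\mathcal Gr$ be the corresponding torus-fixed point. For $w\in W$, let $T^w_\mu$ be its orbit under $w\mathbf U^-w^{-1}$. Put $T_\mu=T^1_\mu$ and $S_\mu=T^{w_\circ}_\mu$. An *MV cycle of weight $\nu$* is an irreducible component of $\overline{S_\nu\cap T_0}$.

For a reduced word $\mathbf i=(i_1,\dots,i_\ell)$ of $w_\circ$ and $n\in\mathbb N^\ell$, put
$$w_j=s_{i_1}\cdots s_{i_j},\qquad \beta_j=w_{j-1}\gamma_{i_j},\qquad \mu_j=n_1\beta_1+\dots+n_j\beta_j,\qquad A(n)=\bigcap_{j=0}^{\ell}T^{w_j}_{\mu_j}.$$
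If $Z=\overline{A(n)}$, we call $n$ the *$\mathbf i$-Lusztig datum* of $Z$.

The determinant line bundle $\mathcal L$ (see §2) has a trivialization $\sigma_\nu$ on $S_\nu$, unique up to a scalar. For an MV cycle $Z$ of weight $\nu$, write
$$\operatorname{div}(\sigma_\nu|_Z)=\sum_{i\in I}D_i[Z],$$
where $D_i[Z]$ is a combination of MV cycles of weight $\nu-\gamma_i$. This defines operators $D_i$ on the complex vector space $\mathcal V$ with basis the MV cycles.

### Previously known results

1. For $H$ over $\mathbb C((z))$, Kamnitzer [Ka] proved that Lusztig data parametrize MV cycles, and that they change by Lusztig's piecewise-linear maps when $\mathbf i$ changes.
2. In the same setting, Baumann, Kamnitzer and Knutson [BKK, Theorem 1.3 and §5.3] constructed the *MV basis* $(b_Z)$ of $\mathbb C[N]$. They proved that $[Z]\mapsto b_Z$ takes $D_i$ to a positive multiple of $e_i$. Their conventions differ from ours by the Chevalley involution.
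3. Hong, Shen and Weng [HSW, Theorem 1.1] extended item 1 to tamely ramified $\mathbf G$. In that case twisted MV polytopes are therefore the ordinary ones.
4. Without a tameness hypothesis, van den Hove [vdH] described MV cycles by LS galleries.

To my knowledge, no comparison of the bases was known, either between twisted and untwisted groups or between different characteristics.

### The new result

In type ${}^2A_{2l}$, exactly one relative simple root is multipliable. Call its index *unitary*, and put
$$o(Z)=\#\{j:\ i_j\text{ is unitary and }n_j\text{ is odd}\}.$$
We show in §6 that this does not depend on $\mathbf i$. Put $\varsigma=1$ if twice the unitary simple root is a root of the reductive quotient of $P$, and $\varsigma=-1$ otherwise. In all other types, $o(Z)=0$.

**Theorem.** *Let $k$, $\mathbf G$ and $P$ be as above, with no restriction on the ramification. There is a bijection $Z\mapsto Z^\natural$ from the MV cycles of $\mathcal Gr$ to the MV cycles of the complex affine Grassmannian of $H$, with the following properties.*

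1. *For every reduced word, $n\mapsto\overline{A(n)}$ is a bijection from $\mathbb N^\ell$ to the MV cycles of $\mathcal Gr$, and $Z$ and $Z^\natural$ have the same Lusztig datum. Hence changes of word are given by Lusztig's transformations, and $Z$ and $Z^\natural$ have the same polytope.*
2. *There are constants $c_i>0$ such that the isomorphism*
$$\Phi:\mathcal V\to\mathbb C[N],\qquad [Z]\mapsto 2^{\varsigma\,o(Z)/2}\,b_{Z^\natural},$$
*satisfies $\Phi D_i=c_i\,e_i\Phi$ for all $i\in I$.*

Part 1 removes the tameness hypothesis from the main theorem of [HSW]. It covers, for example, ramified odd unitary groups in characteristic 2 and triality groups in characteristic 3.

Part 2 is new already for twisted groups over $\mathbb C$, and for split groups in positive characteristic. A basis of $\mathbb C[N]$ that is homogeneous and contains $1$ is determined by the matrices of the $e_i$, so part 2 identifies the two bases. This is not a formal consequence of part 1: the MV basis and the dual semicanonical basis have the same polytopes but are different [BKK, Appendix].

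Groups over local fields of mixed characteristic are not treated here.

### Method

We connect $\mathcal Gr$ to the complex Grassmannian of $H$ by families over discrete valuation rings. The main step is to show that an MV cycle cannot break into several cycles in such a family. We deduce this from a reciprocity law for tame symbols (§4).

Several ideas are borrowed. Section 3 is a form of the Berenstein–Zelevinsky chamber ansatz, as used in [Ka, HSW]. The degeneration of twisted groups to exotic groups in characteristics 2 and 3 goes back to Tits and Lourenço [Lo]. The symbol in Lemma 4 is a version of the $K_2$-class of Fock and Goncharov [FG]. Proposition 5 is analogous to the skeletal curve theorem of Keel and Yu [KY].

## 2. Notation and standard facts

We use Bruhat–Tits theory as in [BT, §4] and [Ti].

The group $\mathbf G$ is quasi-split. Thus $\mathbf G(F)=G(E)^\Gamma$, where $E=k((t))$ is the splitting field, $G\supset T,U,U^-$ is a pinned Chevalley group, and $\Gamma\subset\mathfrak S_3$ acts on $G$ by pinned automorphisms. Boldface letters will denote $\Gamma$-fixed $E$-points. Put $B^-=TU^-$.

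The lifts $\dot w$ of elements of the absolute Weyl group are built from $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. They are $\Gamma$-fixed for $w\in W$. Let $(\ |\ )$ be the invariant form on $X_*(T)$ for which short coroots have square $2$.

We view $i\in I$ as a $\Gamma$-orbit of absolute simple roots. The valuation of $E$ identifies $\mathbf T/(\mathbf T\cap P)$ with $Q\subset X_*(T)$, and $\gamma_i$ with the $\Gamma$-norm of an absolute simple coroot.

**Root groups.** Let $\alpha$ be a nondivisible relative root, and let $\Gamma_\alpha$ be the stabilizer of an absolute root above it. Put $t_\alpha=\prod_{\gamma\in\Gamma_\alpha}\gamma(t)$ and $F_\alpha=k((t_\alpha))$. There are two cases.

If $2\alpha$ is not a root, then $\mathbf U_\alpha=\{x_\alpha(a):a\in F_\alpha\}$. Here $x_\alpha(a)$ is the product of the $\Gamma$-conjugates of an absolute root element.

If $2\alpha$ is a root, we call $\alpha$ *unitary*. Then $\Gamma=\{1,\sigma\}$ and $F_\alpha=E$, and we take $z=tt^\sigma$. In a subgroup $SL_3$, the group $\mathbf U_\alpha$ consists of the elements
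$$x_\alpha(b,a)=\begin{pmatrix}1&b&a\\0&1&b^\sigma\\0&0&1\end{pmatrix},\qquad a+a^\sigma=bb^\sigma .$$
Each of them is uniquely of the form
$$x_\alpha(\xi b,\ \theta bb^\sigma+\delta c),\qquad b\in E,\ c\in F. \tag{1}$$
Here $(\xi,\theta,\delta)=(\sqrt2,1,t)$ if $\operatorname{char}k\ne2$. In characteristic 2 we take any $\xi\in k^\times$, and set $\theta=\xi^2t/(t+t^\sigma)$ and $\delta=1$. In both cases $\operatorname{val}\theta$ and $\operatorname{val}\delta$ have opposite parity.

For either kind of root, write $a(x)$ for the coordinate $a$ of $x\in\mathbf U_\alpha$.

**The parahoric.** Up to conjugation by the adjoint group,
$$P=\mathbf G\cap P_G,\qquad P_G=t^\kappa G(k[[t]])t^{-\kappa}.$$
Here either $\kappa=0$, or the type is ${}^2A_{2l}$ and $\kappa=\check\omega_l$. In the second case $P$ is the stabilizer of the midpoint of $\check\omega_l$ and $\check\omega_{l+1}$.

There are integers $m_\alpha=-m_{-\alpha}$, determined by $\kappa$, such that $x\in\mathbf U_\alpha$ lies in $P$ exactly when its *depth*
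$$\operatorname{dp}(x)=\operatorname{val}_{F_\alpha}a(x)-m_\alpha$$
is nonnegative. The group $P$ is generated by $\mathbf T\cap P$ and the groups $\mathbf U_\alpha\cap P$. The preimage in $P$ of the big cell of its reductive quotient is $(\mathbf U\cap P)(\mathbf T\cap P)(\mathbf U^-\cap P)$.

Elements of depth $\ge n$, modulo elements of depth $>n$, are parametrized by a curve $u_{\alpha,n}(r)$ with $r\in k$. For a suitable integer $m$, this curve is one of
$$x_\alpha(rt_\alpha^m),\qquad x_\alpha(r\xi t^m,\ r^2\theta z^m),\qquad x_\alpha(0,\ r\delta z^m). \tag{2}$$
The torus $T(k)^\Gamma$ scales $r$ by $\alpha$, $\alpha$ and $2\alpha$ respectively. The products $u_{\alpha,-m}(r_m)\cdots u_{\alpha,-1}(r_1)L_0$ identify $\mathbf U_\alpha L_0$ with $\bigcup_m\mathbb A^m$.

A calculation in $SL_2$ or $SL_3$ shows that every $x\in\mathbf U_\alpha\smallsetminus\{1\}$ factors as
$$x=x'\,\mathsf n(x)\,x'',\qquad x',x''\in\mathbf U_{-\alpha}, \tag{3}$$
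where $\mathsf n(x)$ lifts the reflection $s_\alpha$. Up to signs and conjugation, the coordinates of $x'$ and $x''$ are $1/a$ and, in the unitary case, $b/a$ or $b^\sigma/a$.

For a simple root $\alpha_i$ we have $\mathsf n(x)=\alpha_i^\vee(a(x))\dot s_i$. Here $\alpha_i^\vee(a)$ denotes the product of the $\Gamma$-conjugates of an absolute simple coroot evaluated at $a$. If $\operatorname{dp}(x)=0$, then $\mathsf n(x)\in P$. In general, therefore, $\mathsf n(x)$ is an element of $\mathbf T$ of valuation $\operatorname{dp}(x)\gamma_i$ times a lift of $s_i$ in $P$.

**The line bundle.** Let $\mathrm{Gr}$ be the affine Grassmannian of $G$ with base point stabilizer $P_G$. It is ind-projective over $\mathbb Z$. There is a natural morphism $\iota:\mathcal Gr\to\mathrm{Gr}_k$, which is injective on points.

Let $\mathcal L$ be the ample determinant bundle on $\mathrm{Gr}$ attached to a faithful representation of $G$. We use the same letter for its pullbacks. Let $\sigma_\mu$ be the Plücker coordinate of the lattice $L_\mu$. It is defined over $\mathbb Z$ and is a $T$-eigensection. The weight of $\sigma_\nu/\sigma_\mu$ is a fixed nonzero multiple of $(\nu-\mu\,|\,\cdot)$.

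The nonvanishing locus of $\sigma_\mu$ is a $T$-stable open neighbourhood of $L_\mu$, so it contains every $T^w_\mu$. Since $S_\mu$ is an increasing union of affine spaces, a trivialization of a line bundle on it is unique up to a scalar.

**Semi-infinite orbits.** We use two known facts; see [ALRR, §3 and the main theorem] and [HSW, §2.2].

- **(F1)** The closure of $T^w_\mu$ is the union of the $T^w_{\mu'}$ with $w^{-1}(\mu'-\mu)\ge0$.
- **(F2)** Let $\lambda$ be dominant, with Schubert variety $\mathcal Gr_{\le\lambda}$. Then $\mathcal Gr_{\le\lambda}\subset\overline{S_\lambda}$. The intersection $\mathcal Gr_{\le\lambda}\cap T_\mu$ has $\dim V(\lambda)_\mu$ irreducible components, each of dimension $\operatorname{ht}(\lambda-\mu)$.

## 3. Lusztig data

Let $\Lambda$ be a fundamental weight of $G$, with principal minor $\Delta_\Lambda$. For $w$ in the absolute Weyl group, put $\Delta_{w,\Lambda}(g)=\Delta_\Lambda(\dot w^{-1}g)$. If these minors are nonzero for all $\Lambda$, there is a unique $h_w(g)\in T$ such that
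$$g\in h_w(g)\,\dot w\,U^-U .$$
It satisfies $(w\Lambda)(h_w(g))=\Delta_{w,\Lambda}(g)$. Fix a reduced word $\mathbf i$.

**Lemma 1.** *Let $g\in\mathbf G$, and suppose $h_j=h_{w_j}(g)$ is defined for all $j$. Define $y_j\in\mathbf U$ by $gy_j\in h_j\dot w_j\mathbf U^-$. Then $x_j=y_{j-1}^{-1}y_j$ is a nontrivial element of $\mathbf U_{\alpha_{i_j}}$. With $a_j=a(x_j)$, we have*
$$h_j\dot w_j=h_{j-1}\dot w_{j-1}\,\mathsf n(x_j),\qquad\text{that is,}\qquad h_j=h_{j-1}\cdot w_{j-1}\big(\alpha_{i_j}^\vee(a_j)\big). \tag{4}$$
*The same holds for the split group $G$ over any field.*

*Proof.* The flags $y_{j-1}B^-$ and $y_jB^-$ have relative position $s_{i_j}$. This gives the assertion about $x_j$. By (3) and additivity of lengths,
$$gy_j=gy_{j-1}x_j\in h_{j-1}\dot w_{j-1}U^-\mathsf n(x_j)U^-\subset U^-h_{j-1}\dot w_{j-1}\mathsf n(x_j)U^-.$$
Uniqueness in the Bruhat decomposition gives (4). ∎

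Call $g$ *adapted* if all $h_j$ are defined and all $y_j$ lie in $P$. For $L\in T^w_\mu$, put
$$M_{w,\Lambda}(L)=\langle w\Lambda,\ \mu+\kappa-w\kappa\rangle .$$
As $\Lambda$ varies, these numbers determine $\mu$.

**Lemma 2.** *Let $g\in\mathbf G$.*

1. *The element $gu$ is adapted for every $u\in\mathbf U^-\cap P$ whose image in the reductive quotient of $P$ is general.*
2. *If $g$ is adapted, then $\operatorname{val}\Delta_{w_j,\Lambda}(g)=M_{w_j,\Lambda}(gL_0)$ for all $j$ and $\Lambda$.*

*Proof.* By the Iwasawa decomposition, $g^{-1}w_jB^-=p_jB^-$ for some $p_j\in P$. For general $u$, each $u^{-1}p_j$ reduces into the big cell. It then lies in $(\mathbf U\cap P)\mathbf B^-$, which proves part 1.

If $g$ is adapted, then $gL_0\in(w_jU^-w_j^{-1})\,h_j\dot w_jL_0$. Since $t^{\kappa-w_j\kappa}\dot w_j\in P_G$, part 2 follows. ∎

**Proposition 3.**

1. *Let $x_j\in\mathbf U_{\alpha_{i_j}}$ have depth $n_j\in\mathbb N$, for $1\le j\le\ell$. There is a unique $g\in\mathbf U^-$ that yields these elements in Lemma 1. It is adapted, and $gL_0\in A(n)$.*
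2. *Every point of $T_0$ arises in this way.*
3. *The sets $\overline{A(n)}$ with $\sum n_j\beta_j=\nu$ are the distinct MV cycles of weight $\nu$. They have dimension $\operatorname{ht}\nu$.*

*Proof.* Put $y_j=x_1\cdots x_j$. The flags $y_jB^-$ form a minimal gallery of type $\mathbf i$. So there is a unique $g\in\mathbf U^-$ with $gy_\ell B^-=w_\circ B^-$. A minimal gallery is determined by its type and its ends, so $gy_jB^-=w_jB^-$ for all $j$. Thus $g$ is adapted, and
$$gL_0\in(w_j\mathbf U^-w_j^{-1})\,\mathsf n(x_1)\cdots\mathsf n(x_j)L_0=T^{w_j}_{\mu_j}.$$
This proves part 1. Part 2 follows from Lemmas 1 and 2.

The elements of $\mathbf U_\alpha$ of a fixed depth form an irreducible affine scheme $\mathbb G_m\times\mathbb A^\infty$. Over this scheme $a(x)$ is an invertible Laurent series. Hence $(x_j)\mapsto gL_0$ is a morphism, and $A(n)$ is irreducible and of finite type. The variety $S_\nu\cap T_0$ is the disjoint union of $\mathcal P(\nu)$ such sets, where $\mathcal P$ is Kostant's partition function.

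Take $\mu$ sufficiently dominant, and put $\lambda=\nu+\mu$. The translate $S_\lambda\cap T_\mu$ of $S_\nu\cap T_0$ then lies in $(\mathbf U\cap P)L_\lambda$. It is therefore open in $\mathcal Gr_{\le\lambda}\cap T_\mu$, and has pure dimension $\operatorname{ht}\nu$ by (F2).

This dimension formula holds for every $\nu$, so (F1) shows that the open subset is dense. Thus $S_\nu\cap T_0$ has $\dim V(\lambda)_\mu=\mathcal P(\nu)$ components. It is covered by exactly that many irreducible sets $A(n)$, which proves part 3. ∎

By (F1) and this dimension formula, a divisor of $Z$ contained in $Z\smallsetminus S_\nu$ is a sum of MV cycles of weights $\nu-\gamma_i$. So the operators $D_i$ are well defined.

## 4. A rigidity theorem for loops

Choose a reduced word for the longest element of the absolute Weyl group. Let $v_m$ be its partial products, and let $\eta_1,\dots,\eta_{\ell'}$ be the associated sequence of positive coroots. If all $h_{v_m}(g)$ are defined, Lemma 1 gives scalars $f_m$ with
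$$h_{v_m}(g)=h_{v_{m-1}}(g)\,\eta_m(f_m).$$

For a discrete valuation ring $O$, let $\{f,f'\}$ denote the tame symbol. Up to sign, it is the residue of $f^{\operatorname{ord}f'}/f'^{\operatorname{ord}f}$.

**Lemma 4.** *Let $O$ be a discrete valuation ring, and let $g\in G(O)$. Suppose all $\Delta_{v_m,\Lambda}(g)$ are nonzero, and all $\Delta_{1,\Lambda}(g)$ and $\Delta_{w_\circ,\Lambda}(g)$ are units. Then*
$$\prod_{m<m'}\{f_m,f_{m'}\}^{(\eta_m|\eta_{m'})}=\pm1 .$$

*Proof.* There is nothing to prove in rank one. Let $\mathcal K$ and $k_O$ be the fraction field and residue field of $O$. Push out the Steinberg group of $G$ over $\mathcal K$ along the tame symbol. This gives a central extension $\widetilde G$ of $G(\mathcal K)$ by $k_O^\times/\{\pm1\}$.

The groups $U(\mathcal K)$ and $U^-(\mathcal K)$ lift canonically to $\widetilde G$. Write $\tilde\eta(f)$ and $\tilde w$ for Steinberg's lifts of $\eta(f)$ and $\dot w$. Since signs have been killed, the standard relations [St, §6; Ma] give:

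- $[\tilde\eta(f),\tilde\eta'(f')]=\{f,f'\}^{(\eta|\eta')}$;
- conjugation by $\tilde w$ sends $\tilde\eta(f)$ to $\widetilde{w\eta}(f)$;
- the Chevalley involution lifts to $\widetilde G$ and inverts every $\tilde\eta(f)$.

The extension splits over $G(O)$, compatibly with root elements. Indeed, for a local ring, the kernel of the map from the Steinberg group to $G(O)$ is generated by symbols of units [Ste].

In the notation of Lemma 1, put $y=x_1\cdots x_{\ell'}=y_0^{-1}y_{\ell'}$. Identity (3) holds in the Steinberg group. So the canonical lift of $y$ lies in $U^-\,\Pi\,\tilde w_\circ\,U^-$, where
$$\Pi=\tilde\eta_1(f_1)\cdots\tilde\eta_{\ell'}(f_{\ell'}).$$

By hypothesis, $g$ and $\dot w_\circ^{-1}g$ are $O$-points of the big cell. Hence
$$y\in U(O)\cap U^-(O)T(O)\dot w_\circ U^-(O).$$
The splitting and uniqueness of the Bruhat decomposition now show that $\Pi$ is a product of elements $\tilde\eta(c)$ with $c\in O^\times$. These commute with each other, so the Chevalley involution sends $\Pi$ to $\Pi^{-1}$.

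It follows that reversing the order of the factors $\tilde\eta_m(f_m)$ does not change $\Pi$. So the product of their pairwise commutators is trivial, which is the assertion. ∎

Now let $R$ be a complete discrete valuation ring, with maximal ideal $\mathfrak m$ and algebraically closed residue field $k$. Put $R((t))=R[[t]][t^{-1}]$, and denote reduction modulo $\mathfrak m$ by a bar. For nonzero $f\in R((t))$, the $t$-adic valuations satisfy $\operatorname{val}f\le\operatorname{val}\bar f$. Equality holds exactly when $f$ is a unit.

Suppose $\Gamma$ acts faithfully on the $R$-algebra $R[[t]]$, preserving the ideal $(t)$. The induced action on $k[[t]]$ need not be faithful.

**Proposition 5.** *Let $g\in G(R((t)))^\Gamma$, and assume:*

- *(a) all minors $\Delta_{v,\Lambda}(g)$, for $v$ in the absolute Weyl group, are nonzero;*
- *(b) all $\Delta_{1,\Lambda}(g)$ and $\Delta_{w_\circ,\Lambda}(g)$ are units of $R((t))$;*
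- *(c) all $\Delta_{w_j,\Lambda}(\bar g)$ are nonzero, and the leading coefficients of $\bar a_1,\dots,\bar a_\ell$ are algebraically independent over the prime field.*

*Then all $\Delta_{w_j,\Lambda}(g)$ are units of $R((t))$.*

The $a_j$ are those of (4). They are Laurent monomials in the minors appearing in (c), so their reductions are defined.

*Proof.* **Step 1: a valuation of higher rank.** Enlarge $R$ so that the Weierstrass polynomials of all the minors split. The minors then lie in the group $\mathcal F$ of functions
$$f=q\,t^n\,\varepsilon(t)\prod_c(1-c/t)^{d_c}. \tag{5}$$
Here $q\in\operatorname{Frac}(R)^\times$, $\varepsilon\in1+tR[[t]]$, the exponents are integers, and $c$ runs over finitely many points of the punctured disc $\mathfrak m\smallsetminus\{0\}$.

For $f=a_j$, the constant $q=q_j$ is a unit of $R$, and $\bar q_j$ is the leading coefficient of $\bar a_j$. By (c), there is a valuation on $k$ whose values on $\bar q_1,\dots,\bar q_\ell$ are linearly independent over $\mathbb Z$. Let $v$ be the composite of the discrete valuation of $R$ with this valuation. For every nonzero $c\in\mathfrak m$, the elements
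$$v(c),\ v(q_1),\ \dots,\ v(q_\ell)$$
are then linearly independent.

By (4) and (b), it suffices to show that no $a_j$ has a zero or pole in the punctured disc. Suppose otherwise. Let $\rho$ be the least value of $v(c)$ over all such zeros and poles, and consider the circle
$$C=\{c\in\mathfrak m:\ v(c)=\rho\}.$$

**Step 2: reciprocity on $C$.** For $f\in\mathcal F$, let $d(f)$ be the number of zeros minus the number of poles of $f$ on $C$, counted with multiplicity. In the notation of (5), put
$$v_\rho(f)=v(q)+n\rho+\sum_c d_c\min(0,\ v(c)-\rho).$$
This equals $v(f(c_0))$ for any $c_0\in C$ such that $v(c_0-c)=\rho$ for every zero or pole $c\in C$ of $f$. Such points exist because the residue field of $v$ is infinite.

An element of $\Gamma$ acts on the disc by a series $\zeta t+\cdots$, where $\zeta$ is a root of unity. It multiplies the difference of two points by an element of $\zeta+\mathfrak m$. So it is a $v$-isometry fixing $0$, and both homomorphisms $d$ and $v_\rho$ are $\Gamma$-invariant.

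Let $\{\ ,\ \}_c$ be the tame symbol at $t=c$. We claim that
$$\sum_{c\in C}v(\{f,f'\}_c)=\omega(f,f'),\qquad\text{where}\quad\omega(f,f')=d(f')v_\rho(f)-d(f)v_\rho(f'). \tag{6}$$
Both sides are bimultiplicative and antisymmetric, so it suffices to check generators. If $f$ has no zero or pole on $C$, then $v(f(c))=v_\rho(f)$ for all $c\in C$, and (6) holds. If $f=t-c$ and $f'=t-c'$ with $c,c'\in C$, both sides vanish. This proves (6).

Refine $\mathbf i$ to an absolute reduced word, by replacing each $s_{i_j}$ with a block of absolute simple reflections. For each $c\in C$, apply Lemma 4 to $O=\operatorname{Frac}(R)[[t-c]]$. Summing over $C$ and using (6), we obtain
$$\sum_{m<m'}(\eta_m|\eta_{m'})\,\omega(f_m,f_{m'})=0. \tag{7}$$

**Step 3: grouping into blocks.** Let $\beta'_j$ be the image under $w_{j-1}$ of the sum of the absolute simple coroots in $i_j$. Let $\phi$ be $d$ or $v_\rho$. By (4) and $\Gamma$-invariance,
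$$\sum_{m\text{ in block }j}\phi(f_m)\,\eta_m=\phi(a_j)\,\beta'_j. \tag{8}$$

We show that pairs within one block contribute nothing to (7). In a non-unitary block, the coroots are mutually orthogonal. A unitary block has coroots $\eta,\ \eta+\eta',\ \eta'$; call its coordinates $f,f',f''$. Equation (8) gives $\phi(f)=\phi(f'')$ for both choices of $\phi$. So its contribution is
$$\omega(f,f')-\omega(f,f'')+\omega(f',f'')=0 .$$

Put $d_j=d(a_j)$. By (8), equation (7) becomes
$$\sum_{j<j'}(\beta'_j|\beta'_{j'})\big(d_{j'}v_\rho(a_j)-d_jv_\rho(a_{j'})\big)=0. \tag{9}$$
Also, (4) and (b) give $\sum_jd_j\beta'_j=0$.

**Step 4: the contradiction.** Let $j$ be the first index for which $a_j$ has a zero or pole on $C$. Then $h_{j-1}$ is regular and invertible on $C$. For a suitable fundamental weight $\Lambda$ in the orbit $i_j$, equation (4) gives
$$\Delta_{w_j,\Lambda}(g)=(w_j\Lambda)(h_{j-1})\,a_j^{-1}.$$
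The left side has no poles on $C$. So $a_j$ has no zeros on $C$, and $d_j<0$.

By minimality of $\rho$, we have $v_\rho(a_{j'})\in v(q_{j'})+\mathbb Z\rho$ for every $j'$. By the linear independence in Step 1, the coefficient of $v(q_j)$ in (9) vanishes. Since $d_{j'}=0$ for $j'<j$, that coefficient is
$$\sum_{j'>j}d_{j'}(\beta'_j|\beta'_{j'})=-d_j(\beta'_j|\beta'_j)\ne0 .$$
This is a contradiction. ∎

## 5. Degenerations

Extending the algebraically closed ground field does not change MV cycles, Lusztig data, or the operators $D_i$. We therefore take residue fields $k$ of infinite transcendence degree over $\mathbb F_p$.

### Three families

Each family consists of a ring $R$ and an action of $\Gamma$ on $R[[t]]$, as in §4. Let $K$ be an algebraic closure of $\operatorname{Frac}R$. The generic group is $\mathbf G_K=G(K((t)))^\Gamma$.

- **(T)** The order of $\Gamma$ is $1$, $2$ or $3$ and is prime to $p$. Take $R$ to be the ring of Witt vectors of $k$. A generator of $\Gamma$ acts by $t\mapsto\zeta t$, where $\zeta$ has order $|\Gamma|$.
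- **(I)** The order of $\Gamma$ is $p\in\{2,3\}$. Take the same action, and adjoin $\zeta$ and $\sqrt2$ to the Witt vectors.
- **(W)** We are given a wildly ramified group, with splitting field $k((t_0))$. Take $R=k[[s]]$ and $t=t_0/s^2$. If $\gamma(t_0)=\sum c_nt_0^n$, then $\gamma(t)=\sum c_ns^{2n-2}t^n$. The generic group is a base change of the given group.

In case (W), either $|\Gamma|=p\in\{2,3\}$, or $\Gamma=\mathfrak S_3$ and $p=3$.

For unitary roots, we can choose $\xi\in R\smallsetminus\{0\}$ and $\theta,\delta\in R((t))^\times$ in (1). This is clear in cases (T) and (I). In case (W), let $m+1$ be the valuation of $t_0+t_0^\sigma$. Then $t+t^\sigma\in s^{2m}t^{m+1}R[[t]]^\times$, and we take $\xi=s^m$.

We next define the special group $\mathbf G_k\subset G(k((t)))$. In case (T), it is $G(k((t)))^\Gamma$. In cases (I) and (W), put $t'=t^{|\Gamma|/p}$ and
$$\mathbf G_k=\psi\big(H(k((t')))\big),$$
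where $\psi:H\to G$ is the following homomorphism in characteristic $p$.

- In type ${}^2A_{2l}$, it is the inclusion of $H=Sp_{2l}$ as the reduced fixed-point group of the diagram automorphism of $SL_{2l+1}$. Its long root groups consist of the elements $x_\alpha(0,a)$.
- In the other types, it is the very special isogeny [CGP, §7.1] from $H$ onto the fixed-point group of the diagram automorphisms. It is an isomorphism onto each short root group of the target. It is the Frobenius map onto each long root group; these come from the $\Gamma$-fixed absolute roots.

The map $\psi$ is injective on field-valued points. It respects the Weyl group and the lattice $Q$, since $\psi(\gamma_i(t'))$ has valuation $\gamma_i$. The group $P_k=\mathbf G_k\cap P_G$ is the $t^\kappa$-conjugate of $\psi(H(k[[t']]))$.

In cases (I) and (W), the Grassmannian $\mathcal Gr_k$ of $(\mathbf G_k,P_k)$ is thus the ordinary affine Grassmannian of $H$. It maps injectively to $\mathrm{Gr}_k$, compatibly with semi-infinite orbits. We again denote this map by $\iota$. Lemma 2(2), with the minors of $G$, holds for $\mathbf G_k$ by the same proof.

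The Picard group of the affine Grassmannian of $H$ is $\mathbb Z$ [Fa]. So using $\iota^*\mathcal L$ in place of its own determinant bundle multiplies all $D_i$ by one positive constant.

### Integral elements

Let $\mathbb G$ be the group of $g\in\mathbf G_K$ such that $g\in G(R'((t)))$ for some finite extension $R'$ of $R$, and $\bar g\in\mathbf G_k$.

**Lemma 6.** *Reduction maps $\mathbb G\cap P_K$ onto $P_k$. The group $\mathbb G$ acts transitively on $\mathcal Gr_K(K)$.*

*Proof.* Call a root element of $\mathbf G_K$ *integral* if its coordinates lie in some $R'((t))$. We claim that integral root elements reduce into the corresponding root group of $\mathbf G_k$, and that every element of that group has an integral lift of the same depth.

In case (T), this follows from the parametrizations in §2. Consider cases (I) and (W). For a non-unitary root, the parameter ring $R'((t_\alpha))$ reduces onto $k((t'))^p$ if the absolute root is fixed, and onto $k((t'))$ otherwise. This agrees with the description of $\psi$.

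For a unitary root, the equation $a+a^\sigma=bb^\sigma$ reduces to $\bar b^2=0$. Conversely, (1) reduces to $x_\alpha(0,\bar\theta\bar b^2+\bar\delta\bar c)$, and
$$k((t))=\bar\theta\,k((t^2))\oplus\bar\delta\,k((t^2)).$$
This proves the claim.

Similarly, $\mathbf T_k\cap P_k$ lifts, using the elements $\alpha_i^\vee(a)$ with $a\in R[[t_{\alpha_i}]]^\times$. So a set of generators of $P_k$ lifts, which proves the first assertion.

For the second, fix an alcove $\mathsf C$ in the standard apartment of the building of $\mathbf G_K$, and a panel of $\mathsf C$. The alcoves containing this panel are the reflected alcove $\mathsf C'$ and the alcoves $u(r)\mathsf C$ for $r\in K$. Here $u$ is one of the curves (2).

If $|r|\le1$, then $u(r)\in\mathbb G$. If $|r|\ge1$, factor $u(r)=x'\mathsf n(u(r))x''$ as in (3). Then $x'$ and $x''$ are integral, and $u(r)\mathsf C=x'\mathsf C'$. Taking $r=1$ shows that $\mathsf C'\in\mathbb G\,\mathsf C$.

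Thus $\mathbb G\,\mathsf C$ contains every alcove adjacent to $\mathsf C$. The building is connected by galleries, so $\mathbb G$ is transitive on alcoves. It is therefore transitive on $\mathbf G_K/P_K$. ∎

### MV cycles do not break

**Proposition 7.** *Let $Z$ be an MV cycle of $\mathcal Gr_K$. Enlarge $R$ so that $\iota(Z)$ is defined over its fraction field, and let $\mathcal Z$ be the closure of $\iota(Z)$ in $\mathrm{Gr}_R$. Then the reduced special fibre of $\mathcal Z$ is $\iota(\bar Z)$ for a single MV cycle $\bar Z$ of $\mathcal Gr_k$. The cycles $Z$ and $\bar Z$ have the same Lusztig datum for every reduced word.*

*Proof.* Fix $\mathbf i$, and write $Z=\overline{A(n)}$, of weight $\nu$. The scheme $\mathcal Z$ is integral, flat and projective over $R$. So every closed point $\bar L$ of its special fibre is the specialization of a $K$-point $L$ in the dense open subset $A(n)$.

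By Lemma 6, $\bar L$ lies in $\mathcal Gr_k$. The same lemma shows that *any* $g_k\in\mathbf G_k$ with $g_kL_0=\bar L$ has a lift $g\in\mathbb G$ with $gL_0=L$.

We can choose $g$ to be adapted and to satisfy hypothesis (a) of Proposition 5. First multiply $g$ on the right by $\prod_{\alpha<0}u_{\alpha,0}(r_\alpha)$, with general $r_\alpha\in\mathfrak m$. By Lemma 2(1), this makes $g$ adapted.

Then multiply by a general product of integral negative root elements that have positive depth and trivial reduction. This preserves adaptedness. Such products are Zariski dense in $U^-$, and no minor $\Delta_{v,\Lambda}$ vanishes identically on $gU^-$. So (a) holds. Neither operation changes $\bar g$ or $gL_0$.

If $g_k$ is adapted as well, Lemma 2(2) gives
$$M_{w_j,\Lambda}(L)=\operatorname{val}\Delta_{w_j,\Lambda}(g)\le\operatorname{val}\Delta_{w_j,\Lambda}(\bar g)=M_{w_j,\Lambda}(\bar L). \tag{10}$$
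Equality holds exactly when $\Delta_{w_j,\Lambda}(g)$ is a unit.

Taking $j=0$ and $j=\ell$ shows that the special fibre lies in the union of the sets $S_{\nu'}\cap T_{\mu'}$ with $0\le\mu'\le\nu'\le\nu$. The special fibre has pure dimension $\operatorname{ht}\nu$. By Proposition 3, it is a union of MV cycles of weight $\nu$.

Let $\overline{A(n')}$ be one of these. Apply Proposition 3(1) in the special group. Choose root elements of depths $n'_j$ whose $a$-coordinates have algebraically independent leading coefficients. This gives an adapted $g_k$ with $\bar L=g_kL_0\in A(n')$. Choose $L$ and $g$ as above.

Both $L$ and $\bar L$ lie in $S_\nu\cap T_0$. So (10) gives hypothesis (b) of Proposition 5. Hypothesis (c) also holds, because each $\bar a_j$ is, up to sign, the chosen coordinate or its $p$-th power.

Proposition 5 now gives equality in (10) for all $j$ and $\Lambda$. Hence $n'=n$. This proves irreducibility, and the argument applies to every $\mathbf i$. ∎

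Call two Grassmannians with the same $H$ *comparable* if there are:

- a bijection $Z\mapsto Z'$ of their MV cycles that preserves all Lusztig data, and
- positive numbers $\mathsf m(Z)$ such that $[Z]\mapsto\mathsf m(Z)[Z']$ takes each $D_i$ to a positive multiple of $D_i$.

This is an equivalence relation.

**Corollary 8.** *The Grassmannian $\mathcal Gr$ is comparable to the complex affine Grassmannian of $H$.*

*Proof.* Let $\operatorname{sp}$ denote specialization of cycles in one of the three families. By Proposition 7,
$$\operatorname{sp}(\iota_*[Z])=\mathsf m(Z)\,\iota_*[\bar Z]$$
for a positive rational number $\mathsf m(Z)$.

The section $\sigma_\nu$ is defined over $R$, and it does not vanish identically on the irreducible special fibre of $\mathcal Z$. Taking its divisor therefore commutes, at the level of cycles, with $\iota_*$ and with $\operatorname{sp}$ [Fu, §§2.3, 2.4, 20.3]. So $\mathcal Gr_K$ and $\mathcal Gr_k$ are comparable.

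Family (W) connects a wildly ramified group to the split group $H$ in positive characteristic. Family (I) does the same for a twisted group in characteristic zero. Family (T) connects any tame or split group in positive characteristic to the group of the same type in characteristic zero. Together with extensions of the ground field, these connect every case to $H$ over $\mathbb C$. ∎

Proposition 3 and Corollary 8 prove part 1 of the Theorem. The assertions about transformations and polytopes follow from [Ka], since the polytope is the convex hull of the $\mu_j$ over all reduced words.

Corollary 8 and [BKK] also prove part 2, up to a positive scalar on each basis vector. It remains to compute these scalars.

## 6. The normalization

Define $\epsilon_i(m)\in\{1,2\}$ by requiring that the parameter of $u_{-\alpha_i,-m}$ have weight $-\epsilon_i(m)\alpha_i$. By (2), $\epsilon_i=1$ unless $i$ is unitary. For unitary $i$, the value alternates with the parity of $m$, and $\varsigma=1$ exactly when $\epsilon_i(m)=2$ for even $m$.

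**Lemma 9.** *There are constants $C_i>0$ with the following property. Suppose $\beta_\ell=\gamma_i$, and let $Z=\overline{A(n)}$ with $m=n_\ell>0$. Let $Z^-$ be obtained by lowering $n_\ell$ by one. Then the coefficient of $[Z^-]$ in $D_i[Z]$ is $C_i\,m/\epsilon_i(m)$.*

*Proof.* Put $\mu=\mu_{\ell-1}$ and $\nu=\mu+m\gamma_i$, and note that $w_{\ell-1}=s_iw_\circ$. Choose a cocharacter $\chi$ of $T(k)^\Gamma$ that vanishes on $\alpha_i$ and is positive on the other simple roots. Taking limits under $\chi$ gives a $\mathbf U_{-\alpha_i}$-equivariant retraction
$$\pi:T^{w_{\ell-1}}_\mu\to X=\mathbf U_{-\alpha_i}L_\mu .$$
A point and its image under $\pi$ lie in the same $\mathbf U$-orbit.

The set $Y=\bigcap_{j<\ell}T^{w_j}_{\mu_j}$ is stable under $\mathbf U_{-\alpha_i}$. Translating the products of the curves (2) gives coordinates $r_1,r_2,\dots$ on $X$, and a section of the orbit map $\mathbf U_{-\alpha_i}\to X$. Hence
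$$Y\cong X\times Y_0,\qquad Y_0=Y\cap\pi^{-1}(L_\mu).$$

By (3), $X\cap S_\nu$ is the subset $\{r_m\ne0\}$ of $\mathbb A^m$. Therefore the open subset $Z\cap Y$ of $Z$ is $\mathbb A^m\times Y_0$. In this open subset, $Z^-$ is the reduced divisor $r_m=0$.

The function $f=\sigma_\nu/\sigma_\mu$ is regular on $T^{w_{\ell-1}}_\mu$. Its weight under $T(k)^\Gamma$ is $\pm C_i\,m\alpha_i$, for a constant $C_i>0$. In particular $f$ is $\chi$-invariant, so $f=f\circ\pi$.

On $\mathbb A^m$, the function $f$ does not vanish where $r_m\ne0$. It is therefore a constant times a power of $r_m$. Comparing weights shows that the exponent is $C_i\,m/\epsilon_i(m)$. ∎

**The number $o(Z)$ does not depend on the word.** Only braid moves of length four involving the unitary index $i$ need to be checked. By part 1, we may use the formulas of [HSW, §5.2(ii)]. They send the datum $(n_1,n_2,n_3,n_4)$ for $(j,i,j,i)$ to a datum $n'$ for $(i,j,i,j)$ satisfying
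$$n'_1\equiv n_2+n_4-m,\qquad n'_3\equiv m\pmod 2,$$
where
$$m=\min(2n_1+n_2,\ 2n_1+n_4,\ 2n_3+n_4).$$
Now $m$ is congruent to $n_2$ or to $n_4$ modulo $2$. So the pairs $(n_2,n_4)$ and $(n'_1,n'_3)$ have the same number of odd entries.

**End of the proof of the Theorem.** By Corollary 8 and [BKK], there is an isomorphism $[Z]\mapsto\mathsf m(Z)b_{Z^\natural}$, with all $\mathsf m(Z)>0$, that takes each $D_i$ to a positive multiple of $e_i$. Normalize it so that $\mathsf m(\{L_0\})=1$.

Apply Lemma 9 both to $\mathcal Gr$ and to the complex Grassmannian of $H$. We obtain constants $C_i'>0$ such that
$$\frac{\mathsf m(Z)}{\mathsf m(Z^-)}=\frac{C'_i}{\epsilon_i(n_\ell)}$$
for every pair $(Z,Z^-)$ in that lemma.

If $i$ is not unitary, then $\epsilon_i=1$ and $o(Z)=o(Z^-)$. If $i$ is unitary, checking the two parities gives
$$\frac1{\epsilon_i(n_\ell)}=2^{-1/2}\cdot2^{\varsigma(o(Z)-o(Z^-))/2}.$$
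Put $\mathsf m'(Z)=2^{-\varsigma o(Z)/2}\mathsf m(Z)$. In both cases $\mathsf m'(Z)=C''_i\,\mathsf m'(Z^-)$, where $C''_i>0$ depends only on $i$.

Every MV cycle $Z$ of weight $\nu\ne0$ occurs in such a pair. Indeed, $\mathcal L$ is ample, so $D_i[Z]\neq0$ for some $i$, and then $L_{\nu-\gamma_i}\in Z$. Choose a word with $\beta_\ell=\gamma_i$. If $n_\ell=0$, then $Z\subset\overline{T^{s_iw_\circ}_\nu}$. By (F1), this closure does not contain $L_{\nu-\gamma_i}$. Hence $n_\ell>0$.

By induction on the height of $\nu=\sum\nu_i\gamma_i$, we get $\mathsf m'(Z)=\prod_i(C''_i)^{\nu_i}$. Dividing the isomorphism by this character of $Q$ changes only the constants that multiply the $e_i$. The resulting isomorphism is $[Z]\mapsto2^{\varsigma o(Z)/2}b_{Z^\natural}$, which proves part 2. ∎

## References

- [ALRR] P. Achar, J. Lourenço, T. Richarz, S. Riche, *A modular ramified geometric Satake equivalence*, arXiv:2403.10651.
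- [BKK] P. Baumann, J. Kamnitzer, A. Knutson, *The Mirković–Vilonen basis and Duistermaat–Heckman measures*, with an appendix by A. Dranowski, J. Kamnitzer and C. Morton-Ferguson, Acta Math. 227 (2021).
- [BT] F. Bruhat, J. Tits, *Groupes réductifs sur un corps local II*, Publ. Math. IHÉS 60 (1984).
- [CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive Groups*, 2nd ed., Cambridge, 2015.
- [Fa] G. Faltings, *Algebraic loop groups and moduli spaces of bundles*, J. Eur. Math. Soc. 5 (2003).
- [FG] V. Fock, A. Goncharov, *Cluster ensembles, quantization and the dilogarithm*, Ann. Sci. ÉNS 42 (2009).
- [Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [HSW] J. Hong, L. Shen, D. Weng, *Combinatorics of Mirković–Vilonen cycles in twisted affine Grassmannians*, arXiv:2610.04730.
- [Ka] J. Kamnitzer, *Mirković–Vilonen cycles and polytopes*, Ann. of Math. 171 (2010).
- [KY] S. Keel, T. Y. Yu, *The Frobenius structure theorem for affine log Calabi–Yau varieties containing a torus*, arXiv:1908.09861.
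- [Lo] J. Lourenço, *Grassmanniennes affines tordues sur les entiers*, arXiv:1912.11918.
- [Ma] H. Matsumoto, *Sur les sous-groupes arithmétiques des groupes semi-simples déployés*, Ann. Sci. ÉNS 2 (1969).
- [Ri] T. Richarz, *Affine Grassmannians and geometric Satake equivalences*, Int. Math. Res. Not. (2016).
- [St] R. Steinberg, *Lectures on Chevalley Groups*, Yale, 1968.
- [Ste] M. Stein, *Surjective stability in dimension 0 for $K_2$ and related functors*, Trans. Amer. Math. Soc. 178 (1973).
- [Ti] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33 (1979).
- [vdH] T. van den Hove, *The integral motivic Satake equivalence for ramified groups*, arXiv:2404.15694.
- [Zh] X. Zhu, *The geometric Satake correspondence for ramified groups*, Ann. Sci. ÉNS 48 (2015).
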